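\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TP}{\mathbb{TP}^1}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hc}{\operatorname{H}_{\mathrm{c}}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cF}{\mathcal{F}}

\title[Cohomology of tropical matroid Schubert varieties]{A short computation of the cohomology of tropical matroid Schubert varieties}
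\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee showed that the graded M\"obius algebra of a matroid is the tropical cohomology ring of its tropical Schubert variety. We give a short and self-contained proof. Ordering the monomial forms filters the sheaf of tropical $p$-forms by constant sheaves, whose supports retract properly onto Euclidean spaces or half-spaces. The half-spaces contribute nothing, and there is one Euclidean space for each flat of rank $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In their proof of the Dowling--Wilson top-heavy conjecture for realisable matroids, Huh and Wang \cite{HW17} identified the graded M\"obius algebra $\B^\bullet(M)$ with the cohomology ring of the arrangement Schubert variety of \cite{AB16}. The algebra exists for every matroid, and it is central to the general proof by Braden--Huh--Matherne--Proudfoot--Wang \cite{BHMPW20}. Recently Lee \cite{Lee26} attached to every matroid $M$ a tropical variety $Y_M$ and proved that its tropical cohomology ring is $\B^\bullet(M)$.

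Lee's proof, the only one we know of, stratifies $Y_M$ by augmented Bergman fans of minors. It applies tropical Poincar\'e duality \cite{JRS18} and Zharkov's theorem \cite{Zha13} to the strata, and assembles the answers through two spectral sequences and a family of Koszul complexes. The product is then found on a resolution of $Y_M$, using the comparison of tropical cohomology with Chow rings \cite{AP24} and the embedding of $\B^\bullet(M)$ in the augmented Chow ring \cite{BHMPW22}.

In this note, we prove the same result without any of these tools. We need only the definitions, elementary facts about circuits and flats, and the formal properties of cohomology with compact supports.

\subsection{Results}

Let $M$ be any matroid on $E=\{1,\dots,n\}$. Write $\TP=[-\infty,+\infty]$ and $X=(\TP)^E$. The \emph{tropical matroid Schubert variety} $Y_M$ is the closure in $X$ of the support $U_M\subseteq\R^E$ of the augmented Bergman fan. We reprove the two main theorems of \cite{Lee26}.

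\begin{theorem}[{\cite[Theorem 1.1]{Lee26}}]\label{thm1}
The tropical cohomology group $\HH^{p,q}(Y_M)$ is zero whenever $p\neq q$.
\end{theorem}

Let $h_i\in\HH^{1,1}(Y_M)$ be the pullback of the class of a point of $\TP$ along the $i$-th coordinate, and put $h_S=\prod_{i\in S}h_i$ for $S\subseteq E$.

\begin{theorem}[{\cite[Theorem 1.2]{Lee26}}]\label{thm2}
Sending $y_F$ to $h_S$, where $S$ is any basis of the flat $F$, defines an isomorphism of graded algebras
\[
\B^\bullet(M)\xrightarrow{\ \sim\ }\bigoplus_p\HH^{p,p}(Y_M).
\]
\end{theorem}

\subsection{Idea of the proofs}

The sheaf of tropical $p$-forms on $Y_M$ is generated by the monomials $dx_S$ with $|S|=p$. We add them one at a time. Each contributes the constant sheaf on the set $Z_S$ where it is not a combination of earlier monomials. Pushing the coordinates outside $\cl(S)$ to $-\infty$ retracts $Z_S$ onto the solution set of a triangular system of equations and inequalities. This set is a copy of $\R^p$ if $S$ is the greedy basis of a flat. Otherwise it is empty or has a half-line as a factor, so its compactly supported cohomology vanishes. This gives Theorem~\ref{thm1}, and shows at the same time that the $h_S$ with $S$ greedy form a basis. Theorem~\ref{thm2} then reduces to a calculation on a single circuit.

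Several ingredients come from earlier work. The relation in Lemma~\ref{lem:circuit} is the Orlik--Solomon relation, in the tropical form found by Zharkov \cite{Zha13}, and our filtration is a sheaf version of the broken circuit basis \cite{Bjo92}. Lemma~\ref{lem:triangular} adapts the parametrisation of a Bergman fan by fundamental circuits due to Feichtner and Sturmfels \cite{FS05}, and the functions $c$ in its proof play the role of Rinc\'on's regressive preference functions \cite{Rin13}. For arrangement Schubert varieties, the link between term orders and activities of bases appears in \cite{AB16}. The classes $h_i$ are the generators used in \cite{HW17,Lee26}. Whatever we take from these sources is proved below.

\subsection*{Outline}
Section~\ref{sec:prelim} recalls the definitions, and Section~\ref{sec:geom} gives equations for $Y_M$. We prove Theorem~\ref{thm1} in Section~\ref{sec:filtration} and Theorem~\ref{thm2} in Section~\ref{sec:product}. Section~\ref{sec:examples} contains two examples.

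\subsection*{Conventions and Notations}
Matroids may have loops and parallel elements. Coefficients are real, as in \cite{Lee26}. The integral version, which is also stated there, is proved in Appendix~\ref{app}. We omit braces around singletons. For $x\in X$, we write $\{x\geq a\}$ for $\{i\in E\mid x_i\geq a\}$, and similarly $\{x>a\}$. We use an extra index $0\notin E$, with
\[
x_0=0,\qquad dx_0=0.
\]

\section{Preliminaries}\label{sec:prelim}

Here we fix notation for matroids and tropical cohomology, and record the cohomology of $X$.

\subsection{Matroids and augmented Bergman fans}

We refer to \cite{Oxl11} for matroids. Write $r$ for the rank function and $\cl$ for the closure operator of $M$. A set is a flat if and only if no circuit has exactly one element outside it. If $S$ is independent and $j\in\cl(S)\setminus S$, then $S\cup j$ contains a unique circuit $C(j,S)$, the \emph{fundamental circuit}. For $S'\subseteq S$, we have $j\in\cl(S')$ if and only if $C(j,S)\setminus j\subseteq S'$.

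\begin{definition}
A set $S\subseteq E$ is \emph{greedy} if it is independent and every $j\in\cl(S)\setminus S$ is the largest element of $C(j,S)$.
\end{definition}

Each flat $F$ has exactly one greedy basis. Indeed, the elements of $F$ that are not spanned by smaller elements of $F$ form a greedy basis, and every greedy basis of $F$ must contain them.

\begin{definition}[\cite{HW17}]
The \emph{graded M\"obius algebra} $\B^\bullet(M)$ has a basis element $y_F$ of degree $r(F)$ for each flat $F$. The product $y_Fy_G$ is $y_{F\vee G}$ if $r(F\vee G)=r(F)+r(G)$, and is zero otherwise.
\end{definition}

Let $(e_i)$ be the standard basis of $\R^E$, and put $e_A=\sum_{i\in A}e_i$.

\begin{definition}[\cite{BHMPW22}]
The \emph{augmented Bergman fan} consists of the cones
\[
\operatorname{cone}(e_i\mid i\in I)+\operatorname{cone}(-e_{E\setminus F_1},\dots,-e_{E\setminus F_k}),
\]
where $I$ is independent and $F_1\subsetneq\dots\subsetneq F_k$, $k\geq0$, are proper flats containing $I$. Its support is $U_M$.
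\end{definition}

A loop lies in every flat, so its coordinate vanishes on $U_M$, in agreement with \cite{Lee26}.

\subsection{Tropical cohomology}

Let $Y$ be $Y_M$ or $X$. For $x\in Y$, let $N_x\subseteq\R^E$ be spanned by the $e_i$ with $x_i$ finite, so that $x+N_x$ is the torus orbit of $x$. A \emph{polyhedron at $x$} is a convex polyhedron $\delta\subseteq Y\cap(x+N_x)$ containing $x$. We write $\langle\delta\rangle\subseteq N_x$ for its tangent space. The \emph{multi-tangent space} at $x$ is
\[
\bF_p(x)=\sum_{\delta\text{ at }x}\ \bigwedge\nolimits^p\langle\delta\rangle\ \subseteq\ \bigwedge\nolimits^p\R^E .
\]
The sum is the same if $\delta$ runs only over the faces of a polyhedral structure. For $x'$ near $x$, the coordinate projection $N_{x'}\to N_x$ induces a map $\bF_p(x')\to\bF_p(x)$. The dual spaces and maps form a constructible sheaf $\cF^p_Y$, and
\[
\HH^{p,q}(Y)=\HH^q(Y,\cF^p_Y),
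\]
with the cup product induced by the wedge product; see \cite{MZ14,JRS18,GS23}. Since $Y$ is compact and $\cF^p_Y$ is constant on open faces, these groups are computed by the cellular cochain complex used in \cite{IKMZ19,Lee26}. We regard $\cF^p_{Y_M}$ as a sheaf on $X$ supported on $Y_M$.

For a locally closed set $Z\subseteq X$, let $\R_Z$ be the constant sheaf on $Z$ extended by zero, so that $\HH^q(X,\R_Z)=\Hc^q(Z)$. Recall that $\Hc^\bullet$ is invariant under proper homotopy and satisfies the K\"unneth formula, that $\Hc^\bullet(\R)$ is one-dimensional and lies in degree $1$, and that $\Hc^\bullet([0,\infty))=0$; see \cite{Ive86}.

For $S=\{s_1<\dots<s_p\}\subseteq E$, put
\[
w_S=e_{s_1}\wedge\dots\wedge e_{s_p},\qquad
dx_S=dx_{s_1}\wedge\dots\wedge dx_{s_p},\qquad
O_S=\R^S\times(\TP)^{E\setminus S}.
\]
The stalk of $\cF^p_X$ at $x$ has as a basis the $dx_S$ with $x\in O_S$. Hence restriction of forms is a surjection
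\begin{equation}\label{eq:surj}
\cF^p_X=\bigoplus_{|S|=p}\R_{O_S}\,dx_S\ \longrightarrow\ \cF^p_{Y_M}.
\end{equation}
The summand indexed by $S$ has cohomology $\Hc^\bullet(O_S)\simeq\Hc^\bullet(\R^S)$, which is one-dimensional and lies in degree $p$. In particular $\HH^{1,1}(\TP)=\Hc^1(\R)$, and the class of a point is its standard generator. Define $h_i$ and $h_S$ on $X$ in the same way as on $Y_M$. The $h_i$ commute and have square zero, and by the K\"unneth formula $h_S$ generates $\Hc^p(O_S)$.

\section{Geometry of $Y_M$}\label{sec:geom}

In this section, we extend to $Y_M$ the usual descriptions of a Bergman fan by flats and by circuits \cite{AK06}. For a circuit $C$ and $x\in X$, let $C_x\subseteq C\cup0$ be the set of indices at which $\min_{i\in C\cup0}x_i$ is attained.

\begin{lemma}\label{lem:equations}
For $x\in X$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
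\item $x\in Y_M$.
\item The set $\{x>0\}$ is independent, and $\{x\geq a\}$ is a flat for every real $a\leq0$.
\item $|C_x|\geq2$ for every circuit $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C_x=\{0\}$ exactly when $C\subseteq\{x>0\}$. For $j\in C$, we have $C_x=\{j\}$ exactly when $C\setminus\{x\geq a\}=\{j\}$ for some real $a\leq0$. Thus (b) and (c) are equivalent. For $x\in\R^E$, condition (b) restates the definition of $U_M$: take $I=\{x>0\}$ and the flag of proper subsets of the form $\{x\geq a\}$, $a\leq 0$. Condition (c) is closed, so it holds on $Y_M$. Conversely, if $x$ satisfies (c), then so does the point with coordinates $\max(-m,\min(m,x_i))$ for each $m>0$. These points lie in $U_M$ and tend to $x$ as $m\to\infty$.
\end{proof}

\section{Cohomology of $Y_M$ via the monomial filtration}\label{sec:filtration}

In this section, we filter $\cF^p_{Y_M}$, compute the cohomology of the graded pieces, and deduce Theorem~\ref{thm1}.

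Fix $p$. Order the $p$-element subsets of $E$ by the sum of their elements, breaking ties arbitrarily. A multivector has \emph{leading term} $w_S$ if it equals $w_S$ plus a linear combination of the $w_T$ with $T>S$.

\begin{definition}
Let $Z_S$ be the set of $x\in Y_M\cap O_S$ such that the restriction of $dx_S$ to $\bF_p(x)$ is not a linear combination of the restrictions of the $dx_T$ with $T<S$. Equivalently, $\bF_p(x)$ contains an element with leading term $w_S$.
\end{definition}

Let $\cF_{\leq S}$ and $\cF_{<S}$ be the images under \eqref{eq:surj} of the summands indexed by $T\leq S$ and by $T<S$, respectively. Then $\R_{O_S}\,dx_S$ surjects onto $\cF_{\leq S}/\cF_{<S}$, and $Z_S$ is the support of the section $dx_S$ of this quotient over $O_S$. Therefore $Z_S$ is closed in $O_S$, and we have an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\cF_{<S}\longrightarrow\cF_{\leq S}\longrightarrow\R_{Z_S}\longrightarrow0
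\end{equation}
in which the composite $\R_{O_S}\to\cF_{\leq S}\to\R_{Z_S}$ is the restriction map.

\begin{lemma}\label{lem:circuit}
If $x\in Z_S$ and $C$ is a circuit, then $C_x$ contains indices $i<j$ with $j\notin S$. In particular, $Z_S=\varnothing$ if $S$ is dependent.
\end{lemma}

\begin{proof}
Let $c=\min C_x$ and suppose that $C_x\setminus c\subseteq S$. Since $|C_x|\geq2$, the common value of $x$ on $C_x$ is finite. For $x'$ near $x$ we have $C_{x'}\subseteq C_x$. By Lemma~\ref{lem:equations}(c), a polyhedron $\delta$ at $x$ is therefore covered near $x$ by the hyperplanes $\{x'_i=x'_j\}$ with $i\neq j$ in $C_x$, and so it lies in one of them. Hence the forms $dx_i-dx_c$, for $i\in C_x\setminus c$, are linearly dependent on $\langle\delta\rangle$.

In $dx_S$, replace the factor $dx_i$ by $dx_i-dx_c$ for each $i\in C_x\setminus c$. The resulting form vanishes on $\bF_p(x)$. It equals $dx_S$ plus a signed sum of earlier monomials, which contradicts $x\in Z_S$.
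\end{proof}

In the next two lemmas $S$ is independent, $F=\cl(S)$, and
\[
Z_S^\circ=\{x\in Z_S\mid x_i=-\infty\text{ for all }i\in E\setminus F\}.
\]

\begin{lemma}\label{lem:retract}
The inclusion $Z_S^\circ\subseteq Z_S$ is a proper homotopy equivalence.
\end{lemma}

\begin{proof}
For $t\in[-\infty,+\infty]$, let $\rho_t\colon X\to X$ replace $x_i$ by $\min(x_i,t)$ for each $i\in E\setminus F$. Then $\{\rho_t(x)>0\}\subseteq\{x>0\}$, and $\{\rho_t(x)\geq a\}$ is either $\{x\geq a\}$ or $\{x\geq a\}\cap F$. So $\rho_t$ preserves $Y_M$, by Lemma~\ref{lem:equations}(b).

We claim that it also preserves $Z_S$. Let $x\in Z_S$, and suppose first that $t$ is real and differs from every $x_i$. For small $v\in N_x$ we have $\rho_t(x+v)=\rho_t(x)+\pi(v)$, where $\pi$ sets to zero the coordinates $i\notin F$ with $x_i>t$. Thus $\bigwedge^p\pi$ maps $\bF_p(x)$ into $\bF_p(\rho_t(x))$. It fixes $w_S$ and fixes or kills every other $w_T$, so it preserves the property of having leading term $w_S$. Hence $\rho_t(x)\in Z_S$. The remaining values of $t$ follow because $Z_S$ is closed in $O_S$.

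Now $\rho_{+\infty}$ is the identity and $\rho_{-\infty}$ retracts $Z_S$ onto $Z_S^\circ$. The homotopy is proper, since it commutes with the proper projection $Z_S\to\R^S$.
\end{proof}

\begin{lemma}\label{lem:triangular}
If $S$ is greedy, the projection $Z_S^\circ\to\R^S$ is a homeomorphism. Otherwise $Z_S^\circ$ is homeomorphic to $\R^{p-b}\times[0,\infty)^b$ for some $b>0$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of $x\in O_S$ that equal $-\infty$ on $E\setminus F$ and satisfy, for all $j\in F\setminus S$,
\begin{align}
x_j&=\min\{x_i\mid i\in C(j,S)\cup0,\ i<j\},\label{eq:eq}\\
x_s&\geq x_j\quad\text{for all }s\in C(j,S)\text{ with }s>j.\label{eq:ineq}
\end{align}
Read the coordinates in increasing order of index. Each $x_j$ with $j\in F\setminus S$ is a continuous real function of earlier coordinates. Each $x_s$ with $s\in S$ is either unconstrained or bounded below by such a function. Subtracting these lower bounds gives a homeomorphism
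\[
Q\simeq\R^{p-b}\times[0,\infty)^b,
\]
where $b$ counts the $s\in S$ that occur in \eqref{eq:ineq}. We have $b=0$ exactly when $S$ is greedy, and then this homeomorphism is the projection to $\R^S$. It remains to show that $Z_S^\circ=Q$.

Conditions \eqref{eq:eq} and \eqref{eq:ineq} say that $C(j,S)_x$ contains $j$ and a smaller index. As $j$ is the only element of $C(j,S)$ outside $S$, Lemma~\ref{lem:circuit} gives $Z_S^\circ\subseteq Q$.

Conversely, let $x\in Q$. Each $x_j$ with $j\in F\setminus S$ is the minimum of $x$ on $(C(j,S)\setminus j)\cup0$. So $\{x>0\}\subseteq S$, and $\{x\geq a\}=\cl(S\cap\{x\geq a\})$ for real $a\leq0$. By Lemma~\ref{lem:equations}(b), $Q\subseteq Y_M$. Prescribing for each $j$ an index $c(j)<j$ in $S\cup0$ that attains the minimum in \eqref{eq:eq} covers $Q$ by finitely many closed polyhedra. Since $Q$ is a $p$-manifold with boundary, $x$ lies in one of dimension $p$. The tangent space of that polyhedron has the basis
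\[
e_s+\sum_{j:\,c(j)=s}e_j\qquad(s\in S).
\]
Because $c(j)<j$, the wedge product of these vectors has leading term $w_S$. Hence $x\in Z_S^\circ$.
\end{proof}

\begin{proposition}\label{prop:basis}
The classes $h_S$, for $S$ greedy of size $p$, form a basis of $\bigoplus_q\HH^{p,q}(Y_M)$.
\end{proposition}

\begin{proof}
If $S$ is not greedy, the three lemmas give $\Hc^\bullet(Z_S)=0$. By \eqref{eq:ses}, the map $\HH^\bullet(X,\cF_{<S})\to\HH^\bullet(X,\cF_{\leq S})$ is then an isomorphism.

If $S$ is greedy, both $Z_S\to\R^S$ and $O_S\to\R^S$ are proper homotopy equivalences, so the restriction $\Hc^\bullet(O_S)\to\Hc^\bullet(Z_S)$ is an isomorphism. It factors through $\HH^\bullet(X,\cF_{\leq S})$ and therefore splits the long exact sequence of \eqref{eq:ses}:
\[
\HH^\bullet(X,\cF_{\leq S})=\HH^\bullet(X,\cF_{<S})\oplus\R\,h_S .
\]
The proposition follows by induction on $S$.
\end{proof}

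\begin{proof}[Proof of Theorem~\ref{thm1}]
The basis in Proposition~\ref{prop:basis} lies in bidegree $(p,p)$.
\end{proof}

\section{Pullback from $(\TP)^E$ and the cup product}\label{sec:product}

In this section, we find the relations among the classes $h_S$ on $Y_M$ and prove Theorem~\ref{thm2}.

\begin{lemma}\label{lem:relations}
Let $C$ be a circuit. On $Y_M$, we have $h_C=0$, and $h_{C\setminus i}=h_{C\setminus j}$ for all $i,j\in C$.
\end{lemma}

\begin{proof}
Let $f\colon Y_M\to(\TP)^k$ list, in any order, the coordinates in a $k$-element set $A\subseteq E$. Then $h_A$ is the pullback along $f$ of the standard generator of $\HH^{k,k}((\TP)^k)=\Hc^k(\R^k)$. For any open orthant $W\subseteq\R^k$, this generator is the extension by zero of a class in $\Hc^k(W)$. Proper pullback commutes with extension by zero. So $h_A$ depends only on the open set $f^{-1}(W)$ and the restriction of $f$ to it, and it vanishes if this set is empty.

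For $A=C$ and $W=(0,\infty)^C$, the set $f^{-1}(W)$ is empty by Lemma~\ref{lem:equations}(b). Thus $h_C=0$.

For $i\neq j$ in $C$, put $D=C\setminus\{i,j\}$ and $W=(-\infty,0)\times(0,\infty)^D$. Consider the maps $f(x)=(x_i,(x_l)_{l\in D})$ and $g(x)=(x_j,(x_l)_{l\in D})$. If $f(x)$ or $g(x)$ lies in $W$, then $C_x\subseteq\{i,j\}$, so $x_i=x_j$ by Lemma~\ref{lem:equations}(c). Hence $f^{-1}(W)=g^{-1}(W)$, and $f=g$ on this set. Thus $h_{C\setminus j}=h_{C\setminus i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Any two bases of a flat $F$ are connected by exchanges $S\mapsto(S\cup j)\setminus i$ with $i\in C(j,S)$. By Lemma~\ref{lem:relations}, such an exchange does not alter $h_S$. So $y_F\mapsto h_S$ is a well-defined linear map. It is bijective by Proposition~\ref{prop:basis}, because each flat has exactly one greedy basis.

Let $S$ and $T$ be bases of flats $F$ and $G$. If $r(F\vee G)=r(F)+r(G)$, then $S$ and $T$ are disjoint and $S\cup T$ is a basis of $F\vee G$, so $h_Sh_T=h_{S\cup T}$ is the image of $y_{F\vee G}$. Otherwise, $S$ meets $T$ or $S\cup T$ contains a circuit, so $h_Sh_T=0$. The map is therefore multiplicative.
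\end{proof}

\section{Examples}\label{sec:examples}

We list the sets $Z_S$ in two small cases, writing $12$ for $\{1,2\}$ and so on.

\subsection{Two parallel elements}
For $M=U_{1,2}$, the space $Y_M$ is a tripod with ends $(-\infty,-\infty)$, $(+\infty,0)$ and $(0,+\infty)$. For $p=1$ we find
\[
Z_1=\{(t,\min(0,t))\mid t\in\R\},\qquad Z_2=\{(0,t)\mid 0\leq t<\infty\}.
\]
The line $Z_1$ contributes the class $h_1=h_2$, and the half-line $Z_2$ contributes nothing.

\subsection{Uniform matroid of rank $2$ on three elements}
For $M=U_{2,3}$ and $p=2$, we obtain three subsets of $\R^3$:
\begin{gather*}
Z_{12}=\{x_3=\min(0,x_1,x_2)\},\qquad Z_{13}=\{x_2=\min(0,x_1),\ x_3\geq x_2\},\\
Z_{23}=\{x_1=0,\ x_2\geq0,\ x_3\geq0\}.
\end{gather*}
They are homeomorphic to a plane, a half-plane and a quadrant. Hence $\HH^{2,2}(Y_M)$ is one-dimensional, spanned by $h_{12}=h_{13}=h_{23}$.

\appendix
\section{Integral coefficients}\label{app}

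Integral tropical cohomology is defined by a lattice $\bF^\Z_p(x)\subseteq\bF_p(x)$. One takes either $\bF_p(x)\cap\bigwedge^p\Z^E$ or the sum of the groups $\bigwedge^p(\langle\delta\rangle\cap\Z^E)$ over the polyhedra $\delta$ at $x$. The following covers both conventions.

\begin{proposition}
Theorems~\ref{thm1} and~\ref{thm2} hold with coefficients in $\Z$.
\end{proposition}

\begin{proof}
We keep the same sets $Z_S$. The only step that needs a new argument is the exactness of \eqref{eq:ses}. Let $x\in Y_M\cap O_S$. If the conclusion of Lemma~\ref{lem:circuit} fails for some circuit, its proof writes $dx_S$ on $\bF_p(x)$ as an integral combination of earlier monomials. Suppose that it holds for every circuit. We construct an element of $\bF^\Z_p(x)$ with leading term $w_S$.

The set $I=\{x>0\}\cup\{s\in S\mid x_s=0\}$ is independent, since a circuit $C\subseteq I$ would have $C_x\subseteq S\cup0$. For $s\in S$ with $x_s\geq0$, put $v_s=e_s$. For $s\in S$ with $x_s<0$, put
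\[
A_s=\{x>x_s\}\cup\{j\in S\mid x_j=x_s,\ j\geq s\},\qquad v_s=e_{\cl(A_s)\setminus\{x>x_s\}}.
\]
For a fixed value $a=x_s<0$, the flats $\cl(A_s)$ form a chain between $\{x>a\}$ and $\{x\geq a\}$. The smallest index occurring in $v_s$ is $s$. Indeed, a smaller one $i$ would lie in a circuit $C\subseteq A_s\cup i$, and we would have $i=\min C_x$ and $C_x\setminus i\subseteq S$.

Let $x'=x+\sum_s\varepsilon_sv_s$ with all $\varepsilon_s\geq0$ small. Then $\{x'>0\}\subseteq I$. For real $a\leq0$, the set $\{x'\geq a\}$ is one of the flats $\cl(A_s)$ or one of the flats $\{x\geq a'\}$ with $a'\leq0$. So $x'\in Y_M$ by Lemma~\ref{lem:equations}(b). The integral vectors $v_s$ are thus tangent to a common polyhedron at $x$, and $\bigwedge_{s\in S}v_s$ is the required element.

Now consider the map $\bF^\Z_p(x)\to\Z^{\{S\,\mid\,x\in Z_S\}}$ whose components are the $dx_S$. It is injective by the definition of $Z_S$, and surjective because the elements just constructed give a unitriangular matrix. So the $dx_S$ with $x\in Z_S$ form a basis of the dual lattice, and every other monomial is an integral combination of earlier ones. This gives $\cF_{\leq S}/\cF_{<S}=\Z_{Z_S}$. The proofs of Proposition~\ref{prop:basis}, Lemma~\ref{lem:relations} and the two theorems now apply unchanged.
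\end{proof}

\end{document}
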